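\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\gs}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
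\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ca}{\mathrm{C}^*}

\begin{document}

\title{Shift Equivalence and $\Z$-stable Cuntz-Pimsner Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that shift equivalent, regular, non-degenerate $\ca$-correspondences over separable $\ca$-algebras have gauge-equivariantly Morita equivalent Cuntz-Pimsner algebras after tensoring with the Jiang-Su algebra $\Z$. No simplicity, exactness, fullness or aperiodicity is assumed. In particular, the two Cuntz-Pimsner algebras are stably isomorphic whenever both are $\Z$-stable. Up to the factor $\Z$, this solves a problem originating in the work of Kakariadis and Katsoulis.

The main step is a cohomology vanishing theorem for the translation of an arbitrary quasi-local $\ca$-algebra over the integers, which holds in the absence of any Rokhlin property.
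\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%

A $\ca$-correspondence $E$ is a noncommutative version of a square matrix over the non-negative integers, and its Cuntz-Pimsner algebra $\O_E$ is the counterpart of the Cuntz-Krieger algebra of that matrix. Crossed products by automorphisms or endomorphisms, and the algebras of discrete or topological graphs, all arise in this way. A basic question is which relations from symbolic dynamics leave $\O_E$ and its gauge action unchanged.

Williams \cite{Wil73} introduced two such relations for matrices, strong shift equivalence and shift equivalence. The second is much easier to verify, and Kim and Roush \cite{KR99} showed that it is strictly weaker. Muhly, Pask and Tomforde \cite{MPT08} proved that strong shift equivalent, regular, non-degenerate correspondences have Morita equivalent Cuntz-Pimsner algebras. Kakariadis and Katsoulis \cite[Theorems 5.8--5.10]{KK14} asserted the same for shift equivalence of full correspondences, together with the Morita equivalence of the Pimsner dilations. Their proof was refuted by Carlsen, Dor-On and Eilers \cite{CDE24}; see also the corrigendum to \cite{KK14}. This left the following problem, whose first half is recorded as open in \cite{LE26}.

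\begin{quote}
\textbf{Problem.} Let $E$ and $F$ be shift equivalent, regular, non-degenerate $\ca$-correspondences. Are $\O_E$ and $\O_F$ Morita equivalent? Can the equivalence be chosen to respect the gauge actions?
\end{quote}

Earlier positive results are of two kinds. One may require that the unitaries of the shift equivalence satisfy coherence equations \cite{CDE24, Ery22}, which for matrices brings one back to strong shift equivalence \cite{BDR24b, CDE24}. Alternatively one may restrict to finite graphs. There, shift equivalence implies flow equivalence \cite{Boy24}, equivariant stable homotopy equivalence \cite{BDR24a}, and, for primitive matrices, equivariant stable isomorphism \cite{BK00}. The equivariant statement fails for Leavitt path algebras \cite{BD26}, so a purely algebraic argument cannot be expected.

Our main objective is to answer both questions for all separable coefficient algebras, at the cost of one tensor factor (Theorem \ref{T:main}).

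\begin{quote}
\textbf{Theorem.} Let $E$ and $F$ be shift equivalent, regular, non-degenerate $\ca$-correspondences over separable $\ca$-algebras. Then $\O_E\otimes\Z$ and $\O_F\otimes\Z$ are gauge-equivariantly Morita equivalent.
\end{quote}

Here the circle acts trivially on the Jiang-Su algebra $\Z$. Tensoring with $\Z$ changes neither ideals, traces nor K-theory, and many Cuntz-Pimsner algebras absorb it. For those the first question has an affirmative answer as it stands (Corollary \ref{C:stable}). We do not claim that $\Z$ can be removed in general.

A shift equivalence induces morphisms between $\O_E$ and $\O_F$ whose composition multiplies the generators by a unitary $u$. This composition is approximately inner if $u$ is an approximate coboundary for the canonical shift. For simple Cuntz-Krieger algebras, approximate coboundaries are produced from the Rokhlin property, as in R{\o}rdam's classification \cite{Ror95}. For a general correspondence the shift may have invariant characters, and no Rokhlin property is available. Our second objective is to show that locality alone suffices, provided that $u$ lies deep enough in the derived series of the local unitary group (Theorem \ref{T:cob}).

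Several ideas in the proof come from earlier work. The use of towers to solve coboundary equations goes back, for $\ca$-algebras, to Herman and Ocneanu \cite{HO84}. We build towers from anticommuting elements, as in \cite{BKRS93}, and these elements are fluctuation operators in the spirit of \cite{GVV89}. Solving a problem up to a tracially small error and then absorbing that error is the strategy of Matui and Sato \cite{MS12} and Schafhauser \cite{Sch20}. For the absorption we use free semicircular elements, following Ozawa \cite{Oza23} and Robert \cite{Rob25}.

Section \ref{S:prel} fixes notation and collects facts about $\Z$. Sections \ref{S:local}, \ref{S:aux} and \ref{S:Z} prove the coboundary theorem. Section \ref{S:se} proves the main theorem, and Section \ref{S:app} gives applications.

%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prel}
%%%%%%%%%%%%%%%%

We follow \cite{KK14, Kat04} for $\ca$-correspondences. A correspondence is \emph{regular} if its left action is injective and by compact operators.

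\begin{definition}
Correspondences ${}_AE_A$ and ${}_BF_B$ are \emph{shift equivalent} with lag $\ell\ge1$ if there are correspondences ${}_AR_B$, ${}_BS_A$ and unitary equivalences
\[
R\otimes S\cong E^{\otimes\ell},\quad S\otimes R\cong F^{\otimes\ell},\quad E\otimes R\cong R\otimes F,\quad F\otimes S\cong S\otimes E .
\]
\end{definition}

If $E$ and $F$ are regular and non-degenerate, then so are $R$ and $S$; see \cite{MPT08} and \cite[Section 5]{KK14}.

For a $\ca$-algebra $J$ put $\Q(J)=\ell^\infty(J)/c_0(J)$, and let $U_n(J)$ be the group of unitaries in $1+M_n(J)$. An endomorphism $\gs$ acts entrywise on matrices and sequences, and trivially on additional tensor factors unless stated otherwise. We write
\[
x_{[n]}=x\gs(x)\cdots\gs^{n-1}(x),\qquad x_{[0]}=1 .
\]
Brackets denote group commutators, $[a,b]=aba^{-1}b^{-1}$, and $G^{(j)}$ is the $j$-th derived subgroup of a group $G$. For $a\in U_n(J)$, the usual rotation path joins $1$ to $a\oplus a^*$ in $U_{2n}(J)$ and has length at most $\pi$.

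The algebra $\Z$ is simple and nuclear, has a unique trace $\tau$, and is isomorphic to its finite and infinite tensor powers \cite{JS99}. It contains unitally the dimension drop algebra $Z_{2^\infty,3^\infty}$, and also every $Z_{n,n+1}$ in such a way that $\tau$ is given by Lebesgue measure \cite[Theorem 2.1, Proposition 2.2]{Ror04}. Hence there is a positive contraction $h\in\Z$ whose distribution is Lebesgue measure on $[0,1]$. Moreover, for every $n$ and $\delta>0$ there is a $*$-homomorphism
\begin{equation}\label{E:cone}
C_0(0,1]\otimes M_n\to\Z,\qquad \id\otimes1\mapsto c,\qquad\text{with }\tau(1-c)<\delta .
\end{equation}
For $t>0$ we write $c^t\cdot x$ for the image of $\id^t\otimes x$, also in the presence of further tensor factors.

The first lemma is due to Jiang \cite{Jia97}. We include the short proof.

\begin{lemma}\label{L:cancel}
Let $p,q$ be full projections in a unital $\ca$-algebra $D$, with the same class in $K_0(D)$. Then $p\otimes1\sim q\otimes1$ in $D\otimes\Z$.
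\end{lemma}
\begin{proof}
By fullness there is $k$ with $p\oplus p^{\oplus k}\sim q\oplus p^{\oplus k}$ and $p\oplus q^{\oplus k}\sim q\oplus q^{\oplus k}$. Thus $p^{\oplus n}\sim q^{\oplus n}$ for $n\ge2k$. Choose partial isometries $x\in D\otimes M_{2^\infty}$ and $y\in D\otimes M_{3^\infty}$ from $p$ to $q$. For unital UHF-stable algebras, $K_1$ is the component group of the unitary group. Since $\bbZ[1/6]=\bbZ[1/2]+\bbZ[1/3]$, we may multiply $x$ and $y$ by unitaries of the corners under $p$ so that $x^*y$ is connected to the unit in $pDp\otimes M_{6^\infty}$. Multiplying such a path by $x$ gives a partial isometry from $p$ to $q$ in $D\otimes Z_{2^\infty,3^\infty}$.
\end{proof}

We say that self-adjoint elements $s_1,\dots,s_m$ of norm at most $2$ \emph{displace} a positive element $e$ \emph{within $\eta$} if
\[
\|e^{1/2}s_ie^{1/2}\|\le\eta,\qquad \|e^{1/2}(s_is_j-\delta_{ij})e^{1/2}\|\le\eta\qquad(1\le i,j\le m).
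\]
They then displace every positive $e'\le e$ within $\eta$.

\begin{lemma}\label{L:displace}
Let $C$ be a unital commutative $\ca$-algebra and $0<\delta\le1$. Let $e\in C\otimes\Z$ be a positive contraction with $\|(\id\otimes\tau)(e)\|\le\delta$. For every $m$ there are $s_1,\dots,s_m\in\Z$ that displace $e$ within $4\sqrt\delta$.
\end{lemma}
\begin{proof}
In the reduced free product of $(\Z,\tau)$ and $\O_\infty$ with its vacuum state, the generators of $\O_\infty$ satisfy $l_i^*zl_j=\delta_{ij}\tau(z)$ for $z\in\Z$. The subalgebra $D$ generated by $\Z$ and the elements $s_i=l_i+l_i^*$ is the reduced free product of $\Z$ with a free semicircular system. We have $\|l_i^*e^{1/2}\|^2=\|l_i^*el_i\|\le\delta$. Thus $s_ie^{1/2}$ is within $\sqrt\delta$ of $l_ie^{1/2}$, and the $s_i$ displace $e$ within $3\sqrt\delta$ in $C\otimes D$.

Since $\Z$ is selfless, its diagonal embedding into an ultrapower $\Z_\omega$ extends to $D$; see \cite[Theorem 2.6 and Section 5]{Rob25}, which builds on \cite[Theorem 4.1]{Oza23}. As $C$ is nuclear, we get a $*$-homomorphism $C\otimes D\to(C\otimes\Z)_\omega$ that fixes $e$. Lift the images of the $s_i$ to sequences in $\Z$ and take a suitable coordinate.
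\end{proof}

%%%%%%%%%%%%%%%%
\section{Local Systems}\label{S:local}
%%%%%%%%%%%%%%%%

\begin{definition}
A \emph{local system} is a unital $\ca$-algebra $N$ with an automorphism $\gs$ and unital $\ca$-subalgebras $N_1\subseteq N_2\subseteq\cdots$, such that $\bigcup_kN_k$ is dense and invariant under $\gs^{\pm1}$, and each $N_k$ commutes with $\gs^n(N_k)$ for all large $|n|$.
\end{definition}

Elements of $\bigcup_kN_k$ are called \emph{local}. We write $G$ for the group of local unitaries and $I$ for the commutator ideal of $N$. The local elements of a closed ideal are dense in it. Invariant quotients of local systems are local systems, and so is $(N,\gs^p)$ for $p\ge1$.

\begin{example}
The shift on the infinite tensor power of any unital $\ca$-algebra is a local system. So is conjugation by the bilateral shift on $\K(\ell^2(\bbZ))+\bbC1$. In the latter case $\gs$ fixes a character and is inner on $I$.
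\end{example}

The following theorem is proved at the end of Section \ref{S:Z}. Some restriction on $u$ is necessary, as the case $N=\bbC$ shows.

\begin{theorem}\label{T:cob}
Let $(N,\gs)$ be a local system and $u\in G^{(4)}$. For every $\ep>0$ there is a unitary $w\in N\otimes\Z$ with $\|u\gs(w)-w\|<\ep$.
\end{theorem}

Membership in $G^{(4)}$ is witnessed by finitely many local unitaries, whose translates generate a local system. We may and do \emph{assume that $N$ is separable} until the end of Section \ref{S:Z}. Our substitute for aperiodicity is the next observation.

\begin{proposition}\label{P:spec}
Let $(\pi,U)$ be a covariant representation of a local system. If $\pi(N)$ is not commutative, then the spectrum of $U$ is $\bbT$.
\end{proposition}
\begin{proof}
Replace $N$ by $\pi(N)$, so that $\gs=\Ad U$. Suppose, after rotating $U$, that its spectrum lies in $\{e^{it}:0\le t\le2\pi-3\theta\}$ with $\theta>0$. Let $\Delta=\{e^{it}:\theta<t<2\theta\}$. Let $V$ be the set of elements $\sum_n\hat g(n)\gs^n(x)$, where $x\in N$ and $g\in C^\infty(\bbT)$ is supported in $\Delta$. An element of $V$ maps the spectral subspace of $U$ for $s\le t\le2\pi-3\theta$ into that for $s+\theta\le t\le2\pi-3\theta$. Hence any product of $k$ elements of $V$ vanishes, for a fixed $k>2\pi/\theta$.

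Let $J$ be the closed ideal generated by the invariant set $V$. For local $x,y$, the trigonometric polynomial $\sum_n\lambda^{-n}(\gs^n(x)y-y\gs^n(x))$ vanishes modulo $J$ on $\Delta$, hence identically. So $N/J$ is commutative and $J\ne0$. For $a_1,\dots,a_k\in J$ we have
\[
\|\gs^{n_1}(a_1)\cdots\gs^{n_k}(a_k)\|\to0\quad\text{as }\min_{i\ne j}|n_i-n_j|\to\infty .
\]
Indeed, it suffices to take $a_i\in NVN$, and then asymptotic commutativity lets us collect the $k$ factors from $V$.

Take a local positive $a\in J$ of norm one. Choose $R$ so that $R$-separated translates of $a$ commute, and products of $k$ of them have norm less than $2^{-k}$. The corresponding products for $b=(a-1/2)_+\neq0$ vanish. Let $c$ be a non-zero product of $R$-separated translates of $b$ with the largest possible number of factors. Then $c\ge0$ and $c\gs^n(c)=0$ for large $|n|$. So a non-zero vector $\xi$ in the range of $c$ satisfies $\langle U^n\xi,\xi\rangle=0$ for large $|n|$. Its spectral measure has a non-zero trigonometric polynomial as density and therefore has full support, a contradiction.
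\end{proof}

The first part of the next proof adapts an argument of Kishimoto \cite{Kis81}.

\begin{lemma}\label{L:columns}
For every $\lambda\in\bbT$ there is a sequence of contractive finite columns $X_k$ over $N$ such that $\|\gs(X_k)-\lambda X_k\|\to0$ and $X_k^*X_ka\to a$ for all $a\in I$.
\end{lemma}
\begin{proof}
Fix $L\geq 2$ and put $\delta=L^{-2}$. Call a positive contraction $f\in N$ \emph{wandering} if $\|f\gs^j(f)\|<\delta$ for $0<j<L$. We claim that every irreducible representation $\pi$ with $\pi(I)\neq0$ has norm one on some wandering element.

Write $\{n:\pi\circ\gs^n\cong\pi\}=p\bbZ$ with $p\ge0$. If $p=0$, let $\xi$ be any unit vector. Otherwise a unitary $U$ implements $\gs^p$ in $\pi$. It has full spectrum by Proposition \ref{P:spec}, so there is a unit vector $\xi$ with $|\langle U^j\xi,\xi\rangle|<\delta$ for $0<j<L$. In both cases the minimal projection $q\in N^{**}$ supporting the vector state of $\xi$ satisfies $\|q\gs^j(q)\|<\delta$ for $0<j<L$.

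Choose positive contractions $g_\alpha\in N$ decreasing to $q$. The quantity $\|g_\alpha^{1/2}\gs^j(g_\beta)^{1/2}\|$ decreases in both indices. Its limit in $\beta$ is $\|g_\alpha^{1/2}\gs^j(q)\|$, by compactness of the state space. The subsequent limit in $\alpha$ is $\|q\gs^j(q)\|$, since $\gs^j(q)$ is minimal. So $g_\alpha^{1/2}$ is wandering for large $\alpha$, which proves the claim.

Thus $I$ lies in the ideal generated by the elements $(f-1/2)_+$ with $f$ wandering. Every positive contraction $e\in I$ is therefore a limit of elements $y^*y$, where $y$ is a contractive column with entries $y_i=(f_i-1/2)_+z_i$ and $f_i$ wandering. We have $y_i=f_ir(f_i)y_i$ for $r(t)=\min(2,1/t)$, so $\|y^*\gs^j(y)\|\le4\delta$ for $0<j<L$. For $X=L^{-1/2}\sum_{j=0}^{L-1}\lambda^{-j}\gs^j(y)$ we obtain
\[
\|\gs(X)-\lambda X\|\le2L^{-1/2},\qquad \Big\|X^*X-\frac1L\sum_{j=0}^{L-1}\gs^j(y^*y)\Big\|\le\frac4L .
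\]
Take $L$ large, then $e$ far along an approximate unit of $I$, and normalize $X$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Coboundaries with Auxiliary Summands}\label{S:aux}
%%%%%%%%%%%%%%%%

In this section we solve the coboundary equation after adding many trivial summands, while keeping track of where they are used. We rely on a standard formula. If $x$ is a unitary and $(y_t)_{t\in[0,1]}$ is a unitary path starting at $1$, then $W_j=x_{[j]}\gs^{j-L}(y_{j/L})^*$ satisfies
\begin{equation}\label{E:tower}
W_{j+1}^*\,x\,\gs(W_j)=\gs^{j+1-L}(y_{(j+1)/L}\,y_{j/L}^*)\qquad(0\le j<L).
\end{equation}
Here $W_0=1$, and $W_L=1$ if $y_1=x_{[L]}$.

\begin{lemma}\label{L:scalar}
Let $\gs$ be an automorphism of a $\ca$-algebra $J$, let $z\in U_1(J)$ be trivial in $K_1(J)$, and let $\ep>0$. There are a diagonal unitary $\Lambda\in M_n(\bbC)$ and $w\in U_{1+n}(J)$ with $\|(z\oplus\Lambda)\gs(w)-w(1\oplus\Lambda)\|<\ep$.
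\end{lemma}
\begin{proof}
We recall from \cite{Phi94} that a $K_1$-trivial unitary $x$ is stably joined to $1$ by a path of length at most $7$. Indeed, after stabilizing, choose $1=x_0,x_1,\dots,x_n=x$ with consecutive terms very close. The product
\[
\diag(x_n,x_n^*,\dots,x_1,x_1^*,1)\,\diag(1,x_{n-1},x_{n-1}^*,\dots,x_0,x_0^*)
\]
is close to $x\oplus1$, and each factor is joined to $1$ by a rotation path.

Write $x\sim_\eta y$ if $\|x\gs(w)-wy\|\le\eta$ for a unitary $w$ that equals $1$ modulo $J$. Errors add along chains, and the relation respects direct sums and simultaneous conjugation by scalar unitaries. Let $c_L\in M_L$ be the cyclic shift. Apply \eqref{E:tower} to a stabilization $x$ of $z$ and a $7$-Lipschitz path from $1$ to $x_{[L]}$. The unitary $\diag(W_0,\dots,W_{L-1})$ shows that
\[
(z\otimes c_L)\oplus\Lambda_L\sim_{7/L}c_L\oplus\Lambda_L
\]
for some scalar unitary $\Lambda_L$. Matching eigenvalues shows that $1\oplus c_L$ is within $2\pi/L$ of a conjugate $c'$ of $c_{L+1}$. Hence, after adding $\Lambda_L\oplus\Lambda_{L+1}$ to every term,
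\[
z\oplus c_L\sim_{7/L}z\otimes(1\oplus c_L)\sim_{2\pi/L}z\otimes c'\sim_{7/L}c'\sim_{2\pi/L}1\oplus c_L .
\]
Take $L$ large and diagonalize $c_L\oplus\Lambda_L\oplus\Lambda_{L+1}$.
\end{proof}

The hypothesis $u\in G^{(4)}$ enters only through the next lemma. The count of commutators is of the kind used in \cite{Kot08}.

\begin{lemma}\label{L:short}
Let $u\in G^{(4)}$, $d\ge2$ and $v=u\otimes1_d$. There is a path $(v_t)$ from $1$ to $v$ in $U_d(I)$ with the following property. For every $\ep>0$ and all large $K$, the path $t\mapsto(v_t)_{[K]}$ is stably homotopic, with fixed endpoints, to a path in $U_d(I)$ of length at most $\ep K$.
\end{lemma}
\begin{proof}
Consider the group of paths that start at $1$ and lie in some $U_n(I)$, modulo stable homotopy with fixed endpoints. The endpoint map has central kernel. Since $G^{(1)}\subseteq U_1(I)$, its range contains $G^{(2)}$. Let $H$ be the preimage of $G^{(2)}$ and put $\Gamma=H^{(1)}$. Then $u$ has a lift $\bar u\in\Gamma^{(1)}$.

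If $x,y\in\Gamma$, then $x$ commutes with $\gs^n(y)$ for large $|n|$. To see this, choose a finitely generated $H_0\subseteq H$ with $x\in H_0^{(1)}$. For large $|n|$ the map $x'\mapsto[x',\gs^n(y)]$ takes central values on $H_0$, by locality. It is thus a homomorphism into an abelian group, and it kills $x$.

Let $\cl$ denote commutator length in $\Gamma$. Write $\bar u$ as a product of $c$ commutators of elements of a finite set $\Sigma\subseteq\Gamma$, and choose $R$ so that $\gs^n(\Sigma)$ commutes with $\Sigma$ for $|n|\ge R$. For $K=M(L+R)$, the element $\bar u_{[K]}$ is obtained from
\[
\prod_{j=0}^{M-1}\gs^{j(L+R)}(\bar u_{[L]})
\]
by inserting $MR$ translates of $\bar u$. The displayed factors are products of $cL$ commutators in pairwise commuting subgroups, so their product is again a product of $cL$ commutators. Hence $\cl(\bar u_{[K]})\le cL+cMR$. As $K\mapsto\cl(\bar u_{[K]})$ is subadditive, we get $\cl(\bar u_{[K]})/K\to0$.

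It remains to show that, for $x,y\in H$, the class $[x,y]\otimes1_d$ is represented by a path in $U_d(I)$ of length at most $2\pi d$. We then take for $(v_t)$ a representative of $\bar u\otimes1_d$. Let $x_i,y_i$ be the copies of $x,y$ in the $i$-th diagonal position, so that $[x,y]\otimes1_d=\prod_i[x_i,y_i]$. For $j\ne i$ we have $[x_i,y_i]=[x_ix_j^{-1},y_i]$. Commutators depend only on endpoints, so we may replace $x_ix_j^{-1}$ by a rotation path $\rho$ in $U_d(I)$. Finally $[\rho,y_i]$ is homotopic to $t\mapsto[\rho(t),y_i(1)]$, which lies in $U_d(I)$ and has length at most $2\pi$.
\end{proof}

For $K\ge2$ let $Y=Y_K$ be the star obtained from $(\bbZ/K)\times[0,2]$ by collapsing $(\bbZ/K)\times\{0\}$ to a point. Let $Y^\circ$ be the complement of its $K$ tips. The algebra $C(Y)$ is the universal unital $\ca$-algebra generated by $K$ orthogonal positive contractions, namely the functions $s/2$ on the legs. The ideal $C_0(Y^\circ)$ is generated by $1$ minus their sum. We let $\gs$ permute these generators cyclically, so that on $N\otimes C(Y)$ we have $\gs(F)(j+1,s)=\gs(F(j,s))$.

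\begin{proposition}\label{P:star}
Let $u\in G^{(4)}$, $d\ge2$, $v=u\otimes1_d$ and $0<\ep<1$. There are $K=2^r$, $m\ge1$ and a unitary $w\in M_{d+m}(N\otimes C(Y_K))$ such that
\[
\|(v\oplus1_m)\gs(w)-w\|<2\ep ,
\]
and all entries of $w-1$ outside the upper left $d\times d$ block lie in $J=I\otimes C_0(Y_K^\circ)$.
\end{proposition}
\begin{proof}
Take $(v_t)$, $K=2^r$ and an $\ep K$-Lipschitz path $(y_t)$ from Lemma \ref{L:short}. Define $W\in U_d(I\otimes C(Y))$ by
\[
W(j,s)=(v_s)_{[j]}\,\gs^{j-K}(y_{sj/K})^*\qquad(0\le j<K,\ 0\le s\le1),
\]
and $W(j,s)=W(j,1)$ for $s\ge1$. By \eqref{E:tower}, the unitary $z'=W^*v\gs(W)$ is within $\ep$ of $1$ for $s\ge1$. Let $z=z'$ for $s\le1$, and $z(j,s)=\exp((2-s)\log z'(j,1))$ for $s\ge1$. Then $z\in U_d(J)$ and $\|z-z'\|\le\ep$.

We claim that $z$ is trivial in $K_1(J)$. Its value at the centre is $v$. Sliding this value back to $1$ along $(v_t)$ turns $z$ into $K$ loops in $U_d(I)$, each consisting of $(v_t)$ followed by a leg of $z$. Consider the square
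\[
(t,s)\mapsto W(j+1,s)^*v_t\,\gs(W(j,s)),\qquad t,s\in[0,1].
\]
It shows that the loop on leg $j+1$, up to the point $s=1$, is homotopic to the diagonal of the square. If $j+1<K$, the diagonal stays within $\ep$ of $1$ by \eqref{E:tower}. If $j+1=K$, it equals $(v_s)_{[K]}y_{s(K-1)/K}^*$. This is stably homotopic to $y_sy_{s(K-1)/K}^*$, which also stays within $\ep$ of $1$. So every loop is stably trivial, proving the claim.

Lemma \ref{L:scalar} now gives $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ and $w'\in U_{d+n}(J)$ with
\[
\|(z\oplus\Lambda)\gs(w')(1\oplus\Lambda)^*-w'\|<\ep .
\]
Let $X_k$ be the direct sum of $1_d$ and the $k$-th columns given by Lemma \ref{L:columns} for $\lambda_1,\dots,\lambda_n$. The maps $x\mapsto X_kxX_k^*$ on $M_{d+n}(J)$ fix the upper left block, are asymptotically multiplicative, and asymptotically intertwine $\Ad(1\oplus\Lambda)\circ\gs$ with $\gs$. So for large $k$ the polar part $w''\in U_{d+m}(J)$ of $1+X_k(w'-1)X_k^*$ satisfies $\|(z\oplus1_m)\gs(w'')-w''\|<\ep$. Put $w=(W\oplus1_m)w''$.
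\end{proof}

%%%%%%%%%%%%%%%%
\section{Passing to the Jiang-Su Algebra}\label{S:Z}
%%%%%%%%%%%%%%%%

The number $m$ in Proposition \ref{P:star} depends on $\ep$. In order to cancel the auxiliary summands we must replace $m$ by a constant. The idea is to translate the solution by a random amount inside a long interval. Where elements of $I$ have low density in that interval, the support of the auxiliary summands becomes small. Where their density is bounded below we construct a Rokhlin tower, and on a tower the auxiliary summands are not used.

\subsection{Towers at positive density}
Put $\mu_M(x)=M^{-1}\sum_{n=1}^M\gs^n(x)$.

\begin{lemma}\label{L:towers}
Let $K=2^r\geq2$, $m\ge1$, $a\in I_+$, $\eta>0$ and a finite set $\Sigma\subseteq N$ be given. For all large $M$ there are $n$, positive contractions $f,e\in N\otimes M_n\otimes\Z$, and $s_1,\dots,s_m\in M_n\otimes\Z$ such that:
\begin{enumerate}
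\item $f$ and $e$ commute within $\eta$ with $\gs^j(x)$, for all $x\in\Sigma$ and $j\in\bbZ$;
\item $\gs(e)-e$, $\gs^K(f)-f$ and $f\gs^j(f)$, for $0<j<K$, have norm at most $\eta$;
\item $\|(1-\sum_{j=0}^{K-1}\gs^j(f))(1-e)\mu_M(a)\|\le\eta$;
\item $s_1,\dots,s_m$ displace $e$ within $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\F=M_{2^\infty}$ be generated by anticommuting self-adjoint unitaries $\gamma_{p,n}$, for $p\ge0$ and $n\in\bbZ$. We work with sequences indexed by $M$ and obtain the estimates, with strict inequality, in $\Q(N\otimes\F\otimes\Z)$. Choosing representatives and perturbing them into a matrix subalgebra of $\F$ then proves the lemma.

\smallskip\noindent\emph{Step 1: Clifford relations.}
A \emph{mean} is an element of $\Q(N\otimes\F)$ of the form
\[
\Big(\frac1M\sum_{n=1}^M\alpha_n\gs^n(z)\otimes y_n\Big)_M ,
\]
where $z$ is local and $(\alpha_n)$ is a bounded scalar sequence. Here either $y_n=1$ for all $n$, or $y_n=\gamma_{p,n}\gamma_{q,n+i}$ for fixed $p,q\ge1$ and $i$ with $(p,0)\ne(q,i)$. Let $\A$ be the $\ca$-algebra generated by the means. Let $\A_0$ be its ideal generated by the means of the second kind with $\alpha_n\equiv1$. Let $\A_1$ be its subalgebra generated by the $\gs$-fixed elements $\mu(z)=(\mu_M(z))_M$.

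For local self-adjoint $x$ and $p\ge1$ put
\[
S_p(x)=\Big(M^{-1/2}\sum_{n=1}^M\gs^n(x)\otimes\gamma_{p,n}\Big)_M .
\]
In the anticommutator of two such sums, the terms with distant indices cancel, by locality. The remaining terms form finitely many means. So these sequences are bounded, and
\begin{equation}\label{E:cliff}
S_p(x)S_q(y)+S_q(y)S_p(x)\in\delta_{pq}\,\mu(xy+yx)+\A_0 .
\end{equation}
Let $\B$ be generated by $\A$, the $S_p(x)$ and the $\gamma_{0,i}$. The algebras $\A_0,\A,\B$ are $\gs$-invariant, and $\gs(S_p(x))=S_p(\gs(x))$. Each term of a mean commutes with all but boundedly many terms of any generator of $\B$, so $\A$ is central in $\B$. Likewise $\B$ commutes with $(\gs^{j_M}(x))_M$ for every $x\in N$ and every sequence of integers $(j_M)$. Thus (1) holds for any $f,e\in\B$. Let $\bar\B$ be the quotient of $\B$ by the ideal generated by $\A_0$.

\smallskip\noindent\emph{Step 2: approximate eigenvectors.}
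Fix $0\le i<r$ and a small $\eta'>0$, and put $k=2^i$. Let $\Omega$ be the compact set of characters $\chi$ of $\A_1$ with $\chi(\mu(a))\ge\eta/2$. For $\chi\in\Omega$, the state $\varphi=\chi\circ\mu$ is invariant and does not vanish on $I$. By Proposition \ref{P:spec}, the canonical unitary $U$ in its GNS representation has full spectrum.

Choose a non-zero real $g\in C^\infty(\bbT)$ with $g(\bar\lambda)=g(\lambda)$, supported where $|\lambda^k+1|<\eta'$. As $g(U)\ne0$, there is a self-adjoint $y$ for which the self-adjoint element $x=\sum_n\hat g(n)\gs^n(y)$ has a non-zero GNS vector. Then
\[
\varphi((\gs^k(x)+x)^2)<\eta'^2\varphi(x^2),
\]
and after a perturbation $x$ is local. This inequality is an open condition on $\chi$. Cover $\Omega$ by finitely many such open sets, with elements $x_p$. Choose non-negative $\psi_p\in\A_1$ compactly supported in these sets, with $\sum_p\psi_p\le1$ and with equality on $\Omega$. Put
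\[
T_i=\sqrt{-1}\,\sum_p\big(\psi_p/\mu(x_p^2)\big)^{1/2}S_p(x_p)\,\gamma_{0,i},
\]
using disjoint sets of indices $p$ for different $i$. By \eqref{E:cliff}, in $\bar\B$ the $T_i$ are commuting self-adjoint elements, and
\[
T_i^2=\sum_p\psi_p,\qquad\|\gs^{2^i}(T_i)+T_i\|\le\eta' .
\]
In particular $|T_i|$ comes from a contraction in $\A_1$ that equals $1$ on $\Omega$.

\smallskip\noindent\emph{Step 3: the tower.}
Put $\bar f=\prod_{i<r}(T_i)_+\in\bar\B$. The following identities hold up to errors that tend to $0$ with $\eta'$:
\[
\gs^K(\bar f)=\bar f,\qquad\bar f\gs^j(\bar f)=0\quad(0<j<K),\qquad\sum_{j<K}\gs^j(\bar f)=\prod_{i<r}|T_i| .
\]
For the second, write $j$ as an odd multiple of some $2^i$; then $\gs^j$ sends $(T_i)_+$ to $(T_i)_-$. For the third, note that $\bar f+\gs^{K/2}(\bar f)=|T_{r-1}|\prod_{i<r-1}(T_i)_+$ and iterate. Also $\|(1-\prod_i|T_i|)\mu(a)\|\le\eta/2$.

Fix $\eta'$ small enough, and lift $\bar f$ to a positive contraction $f'\in\B$. Averaging over translates gives an approximate unit of $\A_0$ that is asymptotically $\gs$-fixed. Put $f=(1-e')f'$ with $e'$ far along this approximate unit, and then take $e$ still farther along. This gives (2) and (3).

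\smallskip\noindent\emph{Step 4: displacing $e$.}
Let $\delta>0$ be small. Since $\A$ is commutative and $e\in\A_0$, there are finitely many of the generators $\kappa$ of $\A_0$ and a constant $C$ with $e\le\delta+C\sum_\kappa\kappa^*\kappa$. For large $L$, let $\omega=(\omega_{p,n})$ range over the families of signs that are $L$-periodic in $n$, and equal to $1$ unless $p$ occurs in one of these $\kappa$.

Conjugation by a product of an even number of distinct $\gamma$'s changes the signs of exactly those $\gamma$'s. Using $\gamma_{0,0}$ to adjust the parity, we find unitaries $y_\omega\in\Q(\F)$ that act on means by the substitution $\gamma_{p,n}\mapsto\omega_{p,n}\gamma_{p,n}$. They normalize $\A$. If $\kappa$ is built from $z,p,q,i$, then splitting its sum into residue classes modulo $L$ gives
\[
y_\omega\kappa y_\omega^*=\sum_{j=1}^L\omega_{p,j}\,\omega_{q,j+i}\,\kappa_j,\qquad\|\kappa_j\|\le\|z\|/L .
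\]
For $L>2|i|$ these $L$ coefficients are orthonormal functions of $\omega$. So the average of $y_\omega\kappa^*\kappa y_\omega^*$ is at most $\|z\|^2/L$. For large $L$, the average of $y_\omega ey_\omega^*$ is therefore at most $2\delta$.

Choose positive contractions $\chi_\omega\in\ca(1,h)\subseteq\Z$, supported in disjoint closed intervals, with equal traces that sum to $1-\delta$. The unitary group of $\F$ is connected, so there is a unitary $y\in\Q(\F\otimes\ca(1,h))$ with $y\chi_\omega=y_\omega\chi_\omega$ for all $\omega$. Then
\[
yey^*\le\sum_\omega y_\omega ey_\omega^*\otimes\chi_\omega+1-\sum_\omega\chi_\omega .
\]
The right side is a positive contraction in $\A\otimes\Z$ whose image under $\id\otimes\tau$ is at most $3\delta$. Displace it by elements $s_i'\in\Z$ using Lemma \ref{L:displace}. Then $s_i=y^*s_i'y$ satisfy (4) when $\delta$ is small.
\end{proof}

\subsection{Random translation}
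Fix $K=2^r\ge2$. For $D=N$ or $I$ consider the mapping torus
\[
\M(D)=\{F\in C_b(\bbR,D):F(t+K)=\gs^K(F(t))\},
\]
on which $\gs$ acts pointwise. A self-adjoint $H\in\Z$ gives an equivariant $*$-homomorphism $F\mapsto F(H)$ from $\M(N)$ to $N\otimes\ca(1,H)$.

\begin{proposition}\label{P:random}
Let $m\ge1$. There are positive elements $H_k\in\Z$, a unital equivariant $*$-homomorphism
\[
\Psi\colon\M(N)\otimes C(Y)\to\Q(N\otimes\Z),\qquad\Psi(F\otimes1)=(F(H_k))_k,
\]
and a $\gs$-fixed positive contraction $g\in\Q(N\otimes\Z)$ such that:
\begin{enumerate}
\item $\Psi(\M(I)\otimes C_0(Y^\circ))\,g=0$;
\item $X^*X=(1-g)\otimes1_m$ for some $\gs$-fixed $2\times m$ matrix $X$ over $\Q(N\otimes\Z)$;
\item $\sum_{i=1}^4x_i^*gx_i=1$ for some $\gs$-fixed contractions $x_i\in\Q(N\otimes\Z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use $\Z^{\otimes3}$ in place of $\Z$. Choose an approximate unit of $I$ consisting of local positive contractions $a_k$ with $\|\gs(a_k)-a_k\|\le k^{-2}$. Choose multiples $L_k$ of $K$ such that the elements $a_{k,j}=\gs^{jL_k}(a_k)$, $j\in\bbZ$, commute. Choose increasing finite sets $\Sigma_k\ni a_k$ with dense union in $N$.

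Apply Lemma \ref{L:towers} with $a=kL_ka_k$, $\eta=k^{-2}$, $\Sigma=\Sigma_k$ and some $M=M_kL_k$. This gives $f_k,e_k,s_{i,k}$ in $N\otimes M_{n_k}\otimes\Z$. Put
\[
\nu_k=\frac1{M_k}\sum_{j=1}^{M_k}a_{k,j},\qquad\rho_k=(1+k\nu_k)^{-1},\qquad R_k=\Big(1-\sum_{j<K}\gs^j(f_k)\Big)(1-e_k).
\]
Then $\rho_k\nu_k\le1/k$. Up to $1/k$, the element $\rho_k$ is $\gs$-fixed and commutes with $e_k$. Moreover $0\le1-\rho_k\le k\nu_k\le\mu_M(a)$, so that
\begin{equation}\label{E:rem}
\|R_k(1-\rho_k)\|^2\le\|R_k\mu_M(a)R_k^*\|\le Kk^{-2}.
\end{equation}

Use \eqref{E:cone} to map the cone over $M_{n_k}$ into the first copy of $\Z$, with $\tau(1-c_k)<k^{-2}$. Then $\tau(1-c_k^k)<1/k$ and $\|c_k^k(1-c_k)\|\le1/k$. In the third copy choose, as functions of $h$, orthogonal positive contractions $\chi_{k,j}$ for $1\le j\le M_k$, and a positive element $H_k$, with
\[
\tau(\chi_{k,j})=(1-1/k)/M_k,\qquad H_k\chi_{k,j}=jL_k\chi_{k,j}.
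\]
Define positive contractions in $\Q(N\otimes\Z^{\otimes3})$ by
\[
f=(c_k\cdot f_k)_k,\qquad e=(c_k\cdot e_k)_k,\qquad
e'=\Big(1-c_k^k\sum_j\chi_{k,j}(1-\rho_ka_{k,j})\Big)_k .
\]
The elements $e,e'$ commute and are $\gs$-fixed. The elements $\gs^j(f)$, $0\le j<K$, are orthogonal and cyclically permuted by $\gs$. They commute with every $(F(H_k))_k$, since the values of $F$ are translates of a compact set. Sending the generators of $C(Y)$ to them defines $\Psi$. Put $g=(1-e)(1-e')$.

For (1), let $F\in\M(I)$. We have $F(H_k)\chi_{k,j}=\gs^{jL_k}(F(0))\chi_{k,j}$ and $F(0)a_k\to F(0)$. Since $\Psi(F\otimes1)$ commutes with $e$ and the $\gs^j(f)$, the element $\Psi(F\otimes1)(1-\sum_{j<K}\gs^j(f))g$ is represented by
\[
\sum_j\chi_{k,j}\,\gs^{jL_k}(F(0))\;c_k^k\cdot\big(R_k(1-\rho_k)\big).
\]
This tends to $0$ by \eqref{E:rem}, and (1) follows.

The elements $s_i=(c_k^{1/k}\cdot s_{i,k})_k$ are $\gs$-fixed, commute with $e'$, and displace $e$ within $0$. The $k$-th term of $e'$ lies in $\ca(1,a_{k,j}:j\in\bbZ)\otimes\Z^{\otimes3}$, and its image under $\id\otimes\tau$ is
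\[
1-\tau(c_k^k)(1-1/k)(1-\rho_k\nu_k)\le3/k .
\]
So Lemma \ref{L:displace} gives $\gs$-fixed elements $s_i'$ that displace $e'$ within $0$. For (2), let the $i$-th column of $X$ have entries $s_i'e'^{1/2}$ and $s_ie^{1/2}(1-e')^{1/2}$, and note that $e'+e(1-e')=1-g$.

For (3), put $t=s_1e^{1/2}$ and $t'=s_1'e'^{1/2}$. Then $t^*t=e$ and $et=0$, and similarly for $t'$ and $e'$. As $t$ commutes with $e'$, we get
\[
g+t^*gt=1-e',\qquad(1-e')+t'^*(1-e')t'=1 .
\]
Take $1,t,t',tt'$ for the $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cob}]
Fix $d\in\{2,3\}$ and $0<\ep<1$, and put $v=u\otimes1_d$. Take $(v_t)$ from Lemma \ref{L:short}. Take $K,m,w$ from Proposition \ref{P:star}, applied with $\ep/2$. For $n\in\bbZ$ and $t\in[0,1]$ put
\begin{align*}
\tilde v(n+t)&=\gs^n\big(v_t^*v\gs(v_t)\big),\\
\tilde w(n+t)&=\gs^n\Big((v_t\oplus1)^*\big((1-t)w+t(v\oplus1)\gs(w)\big)\Big).
\end{align*}
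These functions are continuous, and define matrices over $\M(N)$ and $\M(N)\otimes C(Y)$ respectively. Every value of $\tilde w$ is within $\ep$ of a unitary, and
\[
\|(\tilde v\oplus1)\gs(\tilde w)-\tilde w\|\le\ep .
\]
The entries of $\tilde w-1$ outside the upper left block lie in $\M(I)\otimes C_0(Y^\circ)$. On $[0,\infty)$ the continuous unitary function $b(n+t)=v_{[n]}\gs^n(v_t)$ satisfies $v\gs(b)=b\tilde v$.

Apply Proposition \ref{P:random}. The unitary $V=(b(H_k))_k$ satisfies $v\gs(V)=V\Psi(\tilde v)$. By (1) and (2), the map $y\mapsto(1_d\oplus X)\Psi(y)(1_d\oplus X)^*$ is an equivariant $*$-homomorphism on the algebra of matrices whose entries outside the upper left block lie in $\M(I)\otimes C_0(Y^\circ)$. Hence the $(d+2)\times(d+2)$ matrix
\[
W=(V\oplus1_2)\big(1+(1_d\oplus X)\Psi(\tilde w-1)(1_d\oplus X)^*\big)
\]
satisfies, up to errors of at most $3\ep$,
\begin{equation}\label{E:W}
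W^*W=WW^*=1,\qquad(v\oplus1_2)\gs(W)=W .
\end{equation}
Let $W_0$ be its upper left $d\times d$ block and put $z_i=W_0g^{1/2}x_i$. By (1) and (3), again up to errors of at most $3\ep$,
\begin{equation}\label{E:z}
\sum_{i=1}^4z_i^*z_i=1,\qquad v\gs(z_i)=z_i .
\end{equation}
The sizes of these matrices do not depend on $\ep$. Letting $\ep\to0$ and taking a diagonal sequence, we obtain exact solutions of \eqref{E:W} and \eqref{E:z} over $\Q(N\otimes\Z)$, both for $d=2$ and for $d=3$.

Let $D$ be the fixed point algebra of $\Ad(1\oplus u)\circ\gs$ on $M_2(\Q(N\otimes\Z))$, and put $p=1\oplus0$ and $q=0\oplus1$. The corner $qDp$ consists of the solutions of $u\gs(x)=x$. By \eqref{E:W},
\[
p^{\oplus(d+2)}\sim q^{\oplus d}\oplus p^{\oplus2}\qquad(d=2,3).
\]
So $p$ is full and $[p]=[q]$ in $K_0(D)$. By \eqref{E:z}, $q$ is also full. Lemma \ref{L:cancel} now gives a unitary $x\in\Q(N\otimes\Z)\otimes\Z$ with $u\gs(x)=x$. Map it to $\Q(N\otimes\Z\otimes\Z)$ and lift it to a sequence of unitaries.
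\end{proof}

%%%%%%%%%%%%%%%%
\section{Shift Equivalence and Cuntz-Pimsner Algebras}\label{S:se}
%%%%%%%%%%%%%%%%

Let $E$ be a regular, non-degenerate correspondence over a separable $\ca$-algebra $A$. Regard $A$ as a subalgebra of $\O_E$, and let $t\colon E\to\O_E$ be the canonical map. The algebra $\O_E$ is separable, and multiplication gives unitaries $E^{\otimes n}\otimes_A\O_E\to\O_E$.

Let $P_n$ be the $\ca$-algebra of adjointable bimodule operators on $E^{\otimes n}$. Through these unitaries, $P_n$ acts faithfully on $\O_E$ by gauge-invariant multipliers that commute with $A$. The inclusion $P_n\subseteq P_{n+1}$ is $x\mapsto x\otimes1_E$. On $P=\overline{\bigcup_nP_n}$ the formula $\gs(x)=1_E\otimes x$ defines a unital endomorphism with
\[
t(\xi)x=\gs(x)t(\xi),
\]
and $P_n$ commutes with $\gs^n(P)$. Let $G_E$ be the unitary group of $\bigcup_nP_n$.

By universality, each $u\in G_E$ defines an equivariant non-degenerate endomorphism $\lambda_u$ of $\O_E$ that fixes $A$ and sends $t(\xi)$ to $ut(\xi)$. It sends $t(\xi_1)\cdots t(\xi_n)$ to $u_{[n]}t(\xi_1)\cdots t(\xi_n)$. Therefore, for a unitary $v\in P_n$,
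\begin{equation}\label{E:comp}
\lambda_u\circ\lambda_v=\lambda_{u'},\qquad u'=u_{[n]}\,v\,u_{[n]}^*\,u .
\end{equation}

For equivariant non-degenerate $*$-homomorphisms, write $\varphi\approx\psi$ if $\psi$ is a pointwise limit of maps $\Ad w\circ\varphi$, where the $w$ are gauge-invariant unitary multipliers. This is an equivalence relation that respects composition.

\begin{proposition}\label{P:invert}
If $u\in G_E^{(4)}$, then $\lambda_u\otimes\id_\Z\approx\id$. For every $u\in G_E$, the endomorphism $\lambda_u\otimes\id_\Z$ is invertible modulo $\approx$.
\end{proposition}
\begin{proof}
Let $N$ be the limit of $P\xrightarrow{\gs}P\xrightarrow{\gs}\cdots$, with canonical maps $\iota_k$, $k\ge0$. It is a local system with $N_k=\iota_k(P_{2k})$. Let $u\in G_E^{(4)}$ and apply Theorem \ref{T:cob} to $\iota_0(u)$. Since $N\otimes\Z$ is the limit of the copies of $P\otimes\Z$, for each $k$ there are $n$ and a unitary $w\in P\otimes\Z$ with $\|\gs^n(u)\gs(w)-w\|<1/k$. Then $w_k=u_{[n]}w$ satisfies $\|u-w_k\gs(w_k)^*\|<1/k$. Moreover $w_k$ commutes with $A$, and $w_kt(\xi)w_k^*=w_k\gs(w_k)^*t(\xi)$. Write $\Z$ as $\Z^{\otimes\infty}$ and place $w_k$ in the $k$-th factor. Then $\Ad w_k\to\lambda_u\otimes\id_\Z$ pointwise.

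If $u\in G_E^{(j)}\cap P_n$, then $u_{[n]}\in G_E^{(j)}$. By \eqref{E:comp},
\[
\lambda_u\circ\lambda_{u^*}=\lambda_{u'},\qquad u'=[u_{[n]},u^*]\in G_E^{(j+1)} .
\]
Applying this four times, we see that every element of the monoid of classes of the maps $\lambda_u\otimes\id_\Z$ has a right inverse. Such a monoid is a group.
\end{proof}

We can now prove the main result. Below, $\K$ denotes the compact operators on $\mathcal H=L^2(\bbT)\otimes\ell^2$, with the action induced by the regular representation of $\bbT$.

\begin{theorem}\label{T:main}
Let ${}_AE_A$ and ${}_BF_B$ be regular, non-degenerate $\ca$-correspondences over separable $\ca$-algebras. If $E$ and $F$ are shift equivalent, then there is an equivariant isomorphism
\[
\O_E\otimes\Z\otimes\K\cong\O_F\otimes\Z\otimes\K .
\]
In particular, $\O_E\otimes\Z$ and $\O_F\otimes\Z$ are gauge-equivariantly Morita equivalent.
\end{theorem}
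\begin{proof}
Let $R,S$ implement a shift equivalence with lag $\ell$, with unitaries $U\colon E\otimes R\to R\otimes F$ and $V\colon F\otimes S\to S\otimes E$. We recall a construction from \cite{Ery22, MeS19}. Put $\fX=R\otimes_B\O_F$. The unitary $U$, followed by multiplication, gives a unitary
\[
E\otimes_A\fX\to R\otimes_BF\otimes_B\O_F\to\fX .
\]
It defines a representation of $E$ on $\fX$, which is covariant because the map is onto. So $\fX$ is a non-degenerate $\O_E$-$\O_F$-correspondence, equivariant for the circle action coming from $\O_F$. As $A$ acts non-degenerately by compact operators, $\fX$ is countably generated. Define $\fY=S\otimes_A\O_E$ in the same way from $V$, and multiply its circle action by the character $z^\ell$.

Under $R\otimes S\cong E^{\otimes\ell}$, the unitary $(1_R\otimes V)(U\otimes1_S)$ becomes a unitary $u\in P_{\ell+1}$. The identifications
\[
\fX\otimes_{\O_F}\fY\cong R\otimes S\otimes\O_E\cong E^{\otimes\ell}\otimes\O_E\cong\O_E
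\]
are equivariant. Under them $A$ acts by multiplication, and $t(\xi)$ acts as $ut(\xi)$. Thus $\fX\otimes\fY$ is the correspondence of $\lambda_u$. Likewise $\fY\otimes\fX$ is the correspondence of $\lambda_v$ for some $v\in G_F$. In particular $\fX$ and $\fY$ are full.

We use the theorem of Mingo and Phillips \cite{MP84}: a full, countably generated, $\bbT$-equivariant Hilbert module over a separable algebra $D$ becomes equivariantly isomorphic to $D\otimes\mathcal H$ after tensoring with $\mathcal H$. Hence $\fX\otimes\Z\otimes\K$ and $\fY\otimes\Z\otimes\K$ are the correspondences of equivariant non-degenerate $*$-homomorphisms
\[
\varphi\colon\O_E\otimes\Z\otimes\K\to\O_F\otimes\Z\otimes\K,\qquad
\psi\colon\O_F\otimes\Z\otimes\K\to\O_E\otimes\Z\otimes\K .
\]
The compositions $\psi\varphi$ and $\varphi\psi$ are conjugate to $\lambda_u\otimes\id$ and $\lambda_v\otimes\id$ by invariant unitary multipliers. By Proposition \ref{P:invert} both are invertible modulo $\approx$. Therefore so is $\varphi$.

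Elliott's intertwining argument \cite[Corollary 2.3.4]{Ror02}, carried out with invariant unitary multipliers, now gives an isomorphism that is a pointwise limit of maps $\Ad w\circ\varphi$ with $w$ invariant. Such a limit is equivariant.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Applications}\label{S:app}
%%%%%%%%%%%%%%%%

In Corollaries \ref{C:stable}--\ref{C:dil}, $E$ and $F$ are shift equivalent and satisfy the hypotheses of Theorem \ref{T:main}.

\subsection{The unstabilized algebras}

\begin{corollary}\label{C:stable}
If $\O_E$ and $\O_F$ are $\Z$-stable, then they are stably isomorphic. This applies when both are simple, non-elementary and of finite nuclear dimension, with no UCT assumption.
\end{corollary}
\begin{proof}
The first assertion is immediate from Theorem \ref{T:main}. Separable algebras of the stated kind are $\Z$-stable by \cite{Tik14, Win12}.
\end{proof}

\begin{corollary}
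The algebras $\O_E$ and $\O_F$ are $KK^\bbT$-equivalent, and their primitive ideal spaces are equivariantly homeomorphic. In particular, shift equivalence preserves the lattice of all closed ideals, gauge-invariant or not.
\end{corollary}
\begin{proof}
The algebra $\Z$ is simple and nuclear, and the inclusion $\bbC\to\Z$ is a $KK$-equivalence \cite{JS99}. So both invariants are unchanged by tensoring with $\Z$. They are also unchanged by equivariant Morita equivalence.
\end{proof}

\subsection{Pimsner dilations revisited}
The Pimsner dilation $E_\infty$ is the first spectral subspace of $\O_E$, viewed as a bimodule over the fixed point algebra $A_\infty$. We recover, up to $\Z$, the conclusion sought in \cite[Theorem 5.9]{KK14}.

\begin{corollary}\label{C:dil}
If $E$ and $F$ are also full, then there is an $(A_\infty\otimes\Z)$-$(B_\infty\otimes\Z)$-imprimitivity bimodule $M$ with
\[
(E_\infty\otimes\Z)\otimes M\cong M\otimes(F_\infty\otimes\Z).
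\]
\end{corollary}
\begin{proof}
By fullness, $E_\infty$ and $F_\infty$ are imprimitivity bimodules \cite[Section 3]{KK14}. So the gradings $(C_n)$ of $\O_E\otimes\Z$ and $(D_n)$ of $\O_F\otimes\Z$ are saturated. Let $(M_n)$ be the spectral subspaces of an equivariant imprimitivity bimodule given by Theorem \ref{T:main}. Saturation gives $M_n=\overline{C_nM_0}=\overline{M_0D_n}$. Hence $M=M_0$ is full on both sides, and multiplication gives $C_1\otimes M\cong M_1\cong M\otimes D_1$.
\end{proof}

For an injective endomorphism $\alpha$, let $\alpha_\infty$ be the induced automorphism of the stationary direct limit.

\begin{corollary}
Let $\alpha$ and $\beta$ be injective non-degenerate endomorphisms of separable $\ca$-algebras $A$ and $B$. Suppose that $r\colon A\to B$ and $s\colon B\to A$ are non-degenerate $*$-homomorphisms such that, for some $\ell\ge1$, each of
\[
sr=\alpha^\ell,\qquad rs=\beta^\ell,\qquad r\alpha=\beta r,\qquad s\beta=\alpha s
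\]
holds up to conjugation by a unitary multiplier. Then $\alpha_\infty\otimes\id_\Z$ and $\beta_\infty\otimes\id_\Z$ are Morita equivalent automorphisms.
\end{corollary}
\begin{proof}
The correspondences of $r$ and $s$ implement a shift equivalence between the full correspondences of $\alpha$ and $\beta$. Their Pimsner dilations are the correspondences of $\alpha_\infty$ and $\beta_\infty$ \cite[Section 3]{KK14}, so Corollary \ref{C:dil} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD26} B. Bilich, A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{BDR24a} B. Bilich, A. Dor-On, E. Ruiz, \emph{Equivariant homotopy classification of graph $\ca$-algebras}, preprint, 2024.

\bibitem{BDR24b} B. Bilich, A. Dor-On, E. Ruiz, \emph{Shift equivalence relations through the lens of $\ca$-correspondences}, preprint, 2024.

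\bibitem{Boy24} M. Boyle, \emph{Shift equivalence implies flow equivalence for shifts of finite type}, preprint, 2024.

\bibitem{BK00} O. Bratteli, A. Kishimoto, \emph{Trace scaling automorphisms of certain stable AF algebras II}, Q. J. Math. \textbf{51} (2000), 131--154.

\bibitem{BKRS93} O. Bratteli, A. Kishimoto, M. R{\o}rdam, E. St{\o}rmer, \emph{The crossed product of a UHF algebra by a shift}, Ergodic Theory Dynam. Systems \textbf{13} (1993), 615--626.

\bibitem{CDE24} T.M. Carlsen, A. Dor-On, S. Eilers, \emph{Shift equivalences through the lens of Cuntz-Krieger algebras}, Anal. PDE \textbf{17} (2024), 345--377.

\bibitem{Ery22} M. Ery\"uzl\"u, \emph{Passing $\ca$-correspondence relations to the Cuntz-Pimsner algebras}, M\"unster J. Math. \textbf{15} (2022).

\bibitem{GVV89} D. Goderis, A. Verbeure, P. Vets, \emph{Non-commutative central limits}, Probab. Theory Related Fields \textbf{82} (1989), 527--544.

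\bibitem{HO84} R.H. Herman, A. Ocneanu, \emph{Stability for integer actions on UHF $\ca$-algebras}, J. Funct. Anal. \textbf{59} (1984), 132--144.

\bibitem{Jia97} X. Jiang, \emph{Nonstable K-theory for $\Z$-stable $\ca$-algebras}, arXiv:math/9707228.

\bibitem{JS99} X. Jiang, H. Su, \emph{On a simple unital projectionless $\ca$-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{KK14} E.T.A. Kakariadis, E.G. Katsoulis, \emph{$\ca$-algebras and equivalences for $\ca$-correspondences}, J. Funct. Anal. \textbf{266} (2014), 956--988; corrigendum, ibid. \textbf{283} (2022).

\bibitem{Kat04} T. Katsura, \emph{On $\ca$-algebras associated with $\ca$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{KR99} K.H. Kim, F.W. Roush, \emph{The Williams conjecture is false for irreducible subshifts}, Ann. of Math. \textbf{149} (1999), 545--558.

\bibitem{Kis81} A. Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple $\ca$-algebras}, Comm. Math. Phys. \textbf{81} (1981), 429--435.

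\bibitem{Kot08} D. Kotschick, \emph{Stable length in stable groups}, Adv. Stud. Pure Math. \textbf{52} (2008), 401--413.

\bibitem{LE26} B. Li, M. Ery\"uzl\"u Paulovicks, \emph{Equivalences of $\ca$-correspondence relations}, arXiv:2611.26288.

\bibitem{MS12} H. Matui, Y. Sato, \emph{Strict comparison and $\Z$-absorption of nuclear $\ca$-algebras}, Acta Math. \textbf{209} (2012), 179--196.

\bibitem{MeS19} R. Meyer, C.F. Sehnem, \emph{A bicategorical interpretation for relative Cuntz-Pimsner algebras}, Math. Scand. \textbf{125} (2019), 84--112.

\bibitem{MP84} J.A. Mingo, W.J. Phillips, \emph{Equivariant triviality theorems for Hilbert $\ca$-modules}, Proc. Amer. Math. Soc. \textbf{91} (1984), 225--230.

\bibitem{MPT08} P.S. Muhly, D. Pask, M. Tomforde, \emph{Strong shift equivalence of $\ca$-correspondences}, Israel J. Math. \textbf{167} (2008), 315--346.

\bibitem{Oza23} N. Ozawa, \emph{Amenability for unitary groups of simple monotracial $\ca$-algebras}, arXiv:2307.08267.

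\bibitem{Phi94} N.C. Phillips, \emph{Approximation by unitaries with finite spectrum in purely infinite $\ca$-algebras}, J. Funct. Anal. \textbf{120} (1994), 98--106.

\bibitem{Rob25} L. Robert, \emph{Selfless $\ca$-algebras}, Adv. Math. (2025); arXiv:2309.14188.

\bibitem{Ror95} M. R{\o}rdam, \emph{Classification of Cuntz-Krieger algebras}, K-Theory \textbf{9} (1995), 31--58.

\bibitem{Ror02} M. R{\o}rdam, \emph{Classification of nuclear, simple $\ca$-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002.

\bibitem{Ror04} M. R{\o}rdam, \emph{The stable and the real rank of $\Z$-absorbing $\ca$-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{Sch20} C. Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann. of Math. \textbf{192} (2020), 309--352.

\bibitem{Tik14} A. Tikuisis, \emph{Nuclear dimension, $\Z$-stability, and algebraic simplicity for stably projectionless $\ca$-algebras}, Math. Ann. \textbf{358} (2014), 729--778.

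\bibitem{Wil73} R.F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. \textbf{98} (1973), 120--153; errata, ibid. \textbf{99} (1974), 380--381.

\bibitem{Win12} W. Winter, \emph{Nuclear dimension and $\Z$-stability of pure $\ca$-algebras}, Invent. Math. \textbf{187} (2012), 259--342.

\end{thebibliography}

\end{document}
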